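\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cl}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BC}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\hot}{\operatorname{ht}}
\newcommand{\lv}{\operatorname{lv}}
\newcommand{\dep}{\operatorname{dp}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\GR}[2]{\mathbf{#1}_{#2}}
\renewcommand{\le}{\leqslant}
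\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The product formula for ideals in weight posets]
{The product formula for ideals in weight posets: its exact range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Panyushev proved a product formula for the generating function of ideals in the weight poset of
$\g(1)$, for the abelian and extra-special $\BZ$-gradings of a simple Lie algebra $\g$. Dong and Weng
extended it to all $\BZ$-gradings. We determine all simple weight multiplicity free modules for which
this formula holds. The criterion is that a certain index, additive under tensor products, be at most
three. In particular, the formula holds for every inner periodic grading of order at least three.
When the formula fails and at least two simple factors act, we also find the first wrong coefficient.
For such modules associated with an involution of $\g$, its degree is the Coxeter number of $\g$.
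\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\noindent
Let $\cP$ be a finite graded poset whose rank function $r$ equals $1$ on the minimal elements. Set
\[
 \cM_\cP(t)=\sum_{I}t^{\#I},\qquad
 \cK_\cP(t)=\prod_{x\in\cP}\frac{1-t^{r(x)+1}}{1-t^{r(x)}},\qquad
 \cE_\cP=\cK_\cP-\cM_\cP\in\BZ[[t]],
\]
where $I$ runs over the lower ideals of $\cP$. Following \cite[Exercise~3.170]{St}, we say that $\cP$
is \emph{pleasant} if $\cE_\cP=0$.

Let $V$ be a simple weight multiplicity free (\textsf{wmf}) module over a complex reductive Lie algebra
$\h$. Its weights form a poset $\cP(V)$, in which $\gamma$ covers $\mu$ if $\gamma-\mu$ is a simple
root. In this article, a \emph{weight poset} is a poset of this form. Weight posets are self-dual, so
upper and lower ideals give the same polynomial $\cM$. The following is known about the posets
$\Delta(1)=\cP(\g(1))$ associated with $\BZ$-gradings of a simple Lie algebra $\g$.
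\begin{itemize}
\item Panyushev proved that $\Delta(1)$ is pleasant for the abelian and extra-special gradings
\cite[Theorems~3.3 and~4.4]{P2}, and conjectured this for all $\BZ$-gradings.
\item Dong and Weng proved that conjecture \cite[Theorem~1.1]{DW}.
\end{itemize}
Panyushev also considered the formula for an arbitrary simple \textsf{wmf} module
\cite[Eq.~(5.1)]{P2}. He observed that it holds for some periodic gradings and fails for an involution
of $\mathfrak{so}_8$. Our aim is to find out exactly when it holds.

A weight poset is a direct product $\cP_1\times\dots\times\cP_f$ of \emph{basic} ones, that is, of
weight posets of nontrivial modules over simple Lie algebras. Table~\ref{tab} lists the basic posets.
It follows from Howe's classification \cite[4.6]{Ho} and the isomorphisms in \cite[Theorem~2.1]{P1}.
Here $\cC_m$ is the $m$-element chain, $\cL(k,l)\simeq\cL(l,k)$ is the poset of partitions in a
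$k\times l$ rectangle, and $\cS(n)$ is the poset of partitions into distinct parts not exceeding $n$.

\begin{table}[ht]
\begin{tabular}{|l|l|c|c|l|}\hline
poset & modules (up to duality) & $\rho$ & $s$ & $\eta$\\ \hline
$\cC_m$, $m\ge2$ & $S^{m-1}\BC^2$; standard for $\GR An,\GR Bn,\GR Cn,\GR G2$ & 1 & $\infty$ & \\
$\cL(k,l)$, $2\le k\le l$ & $\wedge^k\BC^{k+l}$, $S^k\BC^{l+1}$, $S^l\BC^{k+1}$ & $k$ & 3 & 12 if $k\ge3$\\
$\cD_n$, $n\ge4$ & standard for $\GR Dn$ & 2 & $n$ & \\
$\cS(n)$, $n\ge3$ & spin for $\GR Bn$, half-spin for $\GR D{n+1}$ & $\lceil n/2\rceil$ & 4 & 18 if $n\ge5$\\
$\cP_{14}$ & $\wedge^3\BC^6/\BC^6$ for $\GR C3$ & 3 & 4 & 12\\
$\cP_{27}$ & minuscule for $\GR E6$ & 2 & 5 & \\
$\cP_{56}$ & minuscule for $\GR E7$ & 3 & 6 & 30\\ \hline
\end{tabular}
\medskip
\caption{The basic posets. We put $\eta=\infty$ if $\rho\le2$.}\label{tab}
\end{table}

The number $s$ is the least rank that contains more than one element. The numbers $\rho$ and $\eta$
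are defined by the table, and the \emph{index} of a product is
$\rho(\cP)=\rho(\cP_1)+\dots+\rho(\cP_f)$. For a minuscule module of a simply-laced algebra, the index
is the rank of the highest weight orbit in $\mathbb P(V)$ as a Hermitian symmetric space.

\begin{thm}\label{thm:A}
A weight poset $\cP$ is pleasant if and only if $\rho(\cP)\le3$.
\end{thm}

\begin{thm}\label{thm:B}
Suppose that $\cP=\cP_1\times\dots\times\cP_f$, $f\ge2$, and $\rho(\cP)\ge4$. Write $s_i=s(\cP_i)$ and
$\eta_i=\eta(\cP_i)$. Then $\cE_\cP=c\,t^h+(\text{higher terms})$, where
\begin{itemize}
\item[\sf(i)] if $f=2$, then $h=\min\{2s_1+2s_2-2,\ \eta_1,\ \eta_2\}$;
\item[\sf(ii)] if $f=3$, then $h=\min\{2s_1+2,\ 2s_2+2,\ 2s_3+2\}$;
\item[\sf(iii)] if $f\ge4$, then $h=6$ and $c=\binom f4$.
\end{itemize}
In {\sf(i)} and {\sf(ii)}, $c$ is the number of entries at which the minimum is attained.
\end{thm}

The `if' part of Theorem~\ref{thm:A} is obtained by combining results of Proctor \cite{Pr},
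Koutschan--Kauers--Zeilberger \cite{KKZ}, and Dong--Weng (Section~\ref{sec:gen}). The new results are
the converse and Theorem~\ref{thm:B}. Besides Panyushev's example, failures of the formula were known
for $\cL(3,4)\times\cC_6$ and a few similar posets \cite[Section~5]{DW}, and for totally symmetric solid
partitions in small boxes \cite{Ha}. For a product of long chains, Theorem~\ref{thm:B}(iii) is the
classical failure of MacMahon's conjecture on higher-dimensional partitions in degree six \cite{ABMM}.

Theorem~\ref{thm:B} is proved in Sections~\ref{sec:chain} and~\ref{sec:prod}. We first compare ideals
with Lakshmibai--Seshadri paths for a Kac--Moody algebra, and then express $\cE$ for a product through
the products of its two factors with chains. Section~\ref{sec:simple} treats $f=1$. There, three posets
are excluded by means of the computer enumerations in \cite{Ha,KT}. Section~\ref{sec:per} contains the
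application to periodic gradings and a conjectural analogue of Theorem~\ref{thm:B} for $f=1$.

\section{Weight posets and their products with chains}\label{sec:gen}

\noindent
From now on, `ideal' means `lower ideal'. The \emph{order} of a power series is its order of vanishing
at $t=0$. We write $(t)_m=(1-t)\cdots(1-t^m)$ and $\qb id=(t)_i/((t)_d(t)_{i-d})$. The symbol
$[\![\,\cdot\,]\!]$ equals $1$ if the enclosed statement is true, and $0$ otherwise.

\subsection{Posets of index at most three}
We use the following known results.

\begin{thm}\label{thm:known}
\leavevmode
\begin{itemize}
\item[\sf(i)] {\rm\cite[Theorem~6]{Pr}} If $\cR$ is a minuscule poset, that is, one of
$\cC_a\times\cC_b$, $\cL(2,l)$, $\cD_n$, $\cS(4)$, $\cP_{27}$, then $\cR\times\cC_m$ is pleasant for all
$m\ge1$.
\item[\sf(ii)] {\rm\cite{KKZ}} The generating function of totally symmetric plane partitions in the
$n$-cube, by the number of $S_3$-orbits of cells, is
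$\prod_{1\le i\le j\le k\le n}(1-t^{i+j+k-1})/(1-t^{i+j+k-2})$.
\item[\sf(iii)] {\rm\cite[Theorem~1.1]{DW}} For any $\BZ$-grading of a finite-dimensional simple Lie
algebra, $\Delta(1)$ is pleasant.
\end{itemize}
\end{thm}

\begin{cl}\label{cl:if}
If $\rho(\cP)\le3$, then $\cP$ is pleasant.
\end{cl}
\begin{proof}
Since $\cS(3)\simeq\cD_4$, the weight posets of index at most $2$ are the minuscule posets. Hence (i)
covers everything except the basic posets of index $3$. The $S_3$-orbits of cells in the $n$-cube form
the poset $\cL(3,n-1)$, so (ii) says that this poset is pleasant. Finally, $\cP_{14}$, $\cS(5)$,
$\cS(6)$, $\cP_{56}$ have the form $\Delta(1)$ for $\GR F4$, $\GR E7$, $\GR E8$, $\GR E8$, respectively.
\end{proof}

\subsection{Two expansions}\label{subs:exp}
For $X=\sum_{j\ge1}x_jt^j\in\BZ[[t]]$, set $\Exp X=\prod_j(1-t^j)^{-x_j}$ and define
$\mathsf h_i[X]$, $\mathsf e_i[X]$ by
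\[
 \sum_i\mathsf h_i[X]z^i=\prod_j(1-zt^j)^{-x_j},\qquad
 \sum_i\mathsf e_i[X](-z)^i=\prod_j(1-zt^j)^{x_j}.
\]
Put $u=t/(1-t)$. To a weight poset $\cR$ we attach the series $X=\sum_{x\in\cR}t^{r(x)}-u$. If $X'$ is
attached to $\cR'$, then
\begin{equation}\label{eq:K}
 \cK_{\cR\times\cR'}=\Exp\bigl((X+u)(X'+u)/u\bigr)=\Exp(u+X+X'+XX'/u).
\end{equation}

Assume that $\cR$ is not a chain. Let $s\ge2$ be the least rank containing more than one element, and
let $a+1$ be the number of elements of that rank. Then $X=at^s+\cdots$. If $\cR$ is basic, then $a=1$.
If $\cR$ has $f\ge2$ factors, then $s=2$ and $a=f-1$.

For a finite set $A$ of positive integers, let $|A|$ be the sum of its elements, and let $\alpha(A)$ be
the number of chains of ideals of $\cR$ whose set of cardinalities is $A$. As in Stanley's theory of
$P$-partitions \cite[Ch.~3]{St}, define $\beta$ by $\alpha(A)=\sum_{B\subseteq A}\beta(B)$. We allow $A$ to
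have elements larger than $\#\cR$. Set
\[
 B_d=\sum_{\#A=d}\beta(A)\,t^{|A|},\qquad
 \tilde B_d=\Exp X\cdot\sum_{i\ge d}(-1)^{i+d}\,t^{\binom d2}\qb id\mathsf e_i[X].
\]

\begin{lm}\label{lm:B}
Both $B_d$ and $\tilde B_d$ have order at least $ds+\binom d2$. Furthermore, $B_0=\tilde B_0=1$, both
$B_1$ and $\tilde B_1$ begin with $at^s$, and
\[
 \cM_{\cR\times\cC_m}=\sum_{d=0}^m\frac{B_d}{(t)_{m-d}},\qquad
 \cK_{\cR\times\cC_m}=\sum_{d=0}^m\frac{\tilde B_d}{(t)_{m-d}}.
\]
\end{lm}
\begin{proof}
For $j<s$ there is only one ideal of cardinality $j$, and it is comparable with every ideal. Hence
$\beta(A)=0$ if $\min A<s$. Also $\beta(\{s\})=a$, and $\mathsf e_i[X]$ has order at least $is$. This
gives the first assertions.

An ideal of $\cR\times\cC_m$ is a sequence of ideals $I_1\supseteq\dots\supseteq I_m$ of $\cR$. Hence
$\cM_{\cR\times\cC_m}=\sum_\lambda\alpha(\text{set of parts of }\lambda)\,t^{|\lambda|}$, where $\lambda$ runs
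over the partitions with at most $m$ parts. Those having every element of $A$ as a part have generating
function $t^{|A|}/(t)_{m-\#A}$. This proves the first formula.

For $\cR'=\cC_m$ we have $X'=-t^mu$, so \eqref{eq:K} equals
$(t)_m^{-1}\Exp X\sum_i(-t^m)^i\mathsf e_i[X]$. It remains to substitute the $q$-binomial identity
$t^{mi}=\sum_{d\le m}(-1)^dt^{\binom d2}\qb id(t)_m/(t)_{m-d}$.
\end{proof}

\section{Ideals in the product of a basic poset and a chain}\label{sec:chain}

\noindent
In this section, $\cR$ is a basic poset with $\rho(\cR)\ge3$, and $\eta=\eta(\cR)$.

\begin{thm}\label{thm:chain}
For all $m\ge1$, we have $\cE_{\cR\times\cC_m}\equiv[\![m\ge2]\!]\,t^\eta\pmod{t^{\eta+1}}$.
\end{thm}

Proctor deduced Theorem~\ref{thm:known}(i) from standard monomial theory. We run his argument in a
Kac--Moody algebra and measure the first deviation from the minuscule case.

\subsection{Abelian ideals and abelian elements}
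Suppose that $\cR\ne\cP_{14}$. Then $\cR$ is the weight poset of a minuscule module of type
$\GR A{k+l-1}$, $\GR D{n+1}$, or $\GR E7$. Attach a new node $0$ to the corresponding node of the Dynkin
diagram. Let $T$ be the resulting tree and $\g$ its Kac--Moody algebra, with simple roots $\alpha_i$,
simple reflections $\sigma_i$, and Weyl group $W$. We normalise the form by $(\alpha_i,\alpha_i)=2$.

Let $\Lambda$ be the fundamental weight of the node $0$. The \emph{level} of a root is
$\lv(\gamma)=(\Lambda,\gamma)$, and $\Delta(j)$ is the set of roots of level $j$. Write $W(0)$ for the Weyl
group of $\Delta(0)$. Then $\Delta(1)=W(0)\alpha_0$ is isomorphic to $\cR$, with rank function $\hot$.
If $\gamma\in\Delta(1)$ and $\alpha\in\Delta(0)$, then $(\gamma,\alpha)\in\{0,\pm1\}$. Induction on
$\hot(\gamma)$ shows that $(\gamma,\alpha)=1$ for exactly $\hot(\gamma)-1$ positive roots $\alpha\in\Delta(0)$.
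The group $W(0)$ acts transitively on the pairs in $\Delta(1)$ with a given scalar product. (This is the
distance-transitivity of the Johnson, halved cube, and Gosset graphs.)

The tree $T$ contains a subdiagram $T_0\ni0$ of type $\GR E6$, $\GR E7$, or $\GR E8$, respectively, on which
the grading is extra-special. The Coxeter number of $T_0$ is $\eta$. Its highest root $\theta$ has level $2$
and height $\eta-1$, and its roots of level $1$ split into $\eta-2$ pairs with sum $\theta$. We call a
subdiagram \emph{small} if it consists of $T_0$ and at most one adjacent node. Every small subdiagram is
of finite type.

\begin{lm}\label{lm:pair}
If $\gamma,\gamma'\in\Delta(1)$ and $(\gamma,\gamma')<0$, then $\theta=\mu+\mu'$ for some
$\mu\preccurlyeq\gamma$ and $\mu'\preccurlyeq\gamma'$ in $\Delta(1)$. If $\nu$ is a root of level at least $2$,
then $\nu-\theta$ is a nonnegative combination of simple roots.
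\end{lm}
\begin{proof}
Lower $\gamma$ and $\gamma'$ to $\alpha_0$, one cover at a time. The scalar product changes by at most $1$ at
each step and ends at $2$. So we may assume that $(\gamma,\gamma')=-1$. By transitivity,
$\gamma+\gamma'\in W(0)\theta$. If $(\gamma+\gamma',\alpha_i)>0$ for some $i\ne0$, then $\sigma_i$ lowers the sum
and raises neither summand. Repeating this, we reach the antidominant element of the orbit, which is
$\theta$.

The positive part of the grading is generated by $\g(1)$, so it suffices to prove the second assertion for
$\lv(\nu)=2$. Then $\nu=\gamma+\gamma'$ with $\gamma,\gamma'\in\Delta(1)$, and $(\nu,\nu)\le2$ forces
$(\gamma,\gamma')<0$.
\end{proof}

Let $W^0$ be the set of minimal length representatives for $W/W(0)$, with the Bruhat order, and let
$N(w)=\{\gamma>0\mid w\gamma<0\}$. The \emph{depth} of $w\in W^0$ is
\[
 \dep(w)=\hot(\Lambda-w\Lambda)=\sum_{\gamma\in N(w)}\lv(\gamma)\ge\ell(w).
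\]
We call $w$ \emph{abelian} if $\dep(w)=\ell(w)$, that is, if $N(w)\subset\Delta(1)$. These are Peterson's
$\Lambda$-minuscule elements, see \cite{Ste}. An ideal of $\Delta(1)$ is \emph{abelian} if its elements have
nonnegative scalar products.

If $w$ covers $w'$ in $W^0$, then $w'=w\sigma_\gamma$ for some $\gamma\in N(w)$. We call $\lv(\gamma)$ the
\emph{label} of the cover. We have
\begin{equation}\label{eq:cover}
 \dep(w)-\dep(w')=\lv(\gamma)\cdot\hot(-w\gamma).
\end{equation}

\begin{lm}\label{lm:ab}
The map $w\mapsto N(w)$ is a poset isomorphism between the abelian elements and the abelian ideals. If an
abelian $w$ covers $w'\in W^0$, then $w'$ is abelian and the label is $1$.
\end{lm}
\begin{proof}
Let $w$ be abelian. Then $N(w)$ is an ideal, because $w\alpha_i>0$ for $i\ne0$. If $\gamma,\gamma'\in N(w)$ had
a negative product, then $\sigma_\gamma\gamma'\in N(w)$ would have level at least $2$.

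Conversely, let $I$ be an abelian ideal and $\gamma\in\max(I)$. By induction,
$I\setminus\{\gamma\}=N(v)$ for some $v$. A root $\mu\in N(v)$ that is not orthogonal to $\gamma$ satisfies
$(\mu,\gamma)=1$, so $\gamma-\mu\in\Delta(0)$, and this root is positive by the maximality of $\gamma$. There are
$\hot(\gamma)-1$ such $\mu$. Hence $\hot(v\gamma)=\hot(\gamma)-\sum_{\mu\in N(v)}(\mu,\gamma)=1$. Thus
$v\gamma=\alpha_i$ for some $i$, and $I=N(\sigma_iv)$.

Let an abelian $w$ cover $w'$. As $\dep(w')\ge\ell(w)-1$, Eq.~\eqref{eq:cover} shows that $w'$ is abelian, the
label is $1$, and $-w\gamma$ is simple. So $N(w')=N(w)\setminus\{\gamma\}$. Finally, inclusion of inversion
sets always implies the Bruhat relation.
\end{proof}

\begin{lm}\label{lm:nonab}
A non-abelian ideal has at least $\eta-1$ elements, and a non-abelian $w\in W^0$ has length at least $\eta-1$.
If the cardinality (resp.\ the length) is at most $\eta$, then the ideal (resp.\ $w$) is supported on a small
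subdiagram.
\end{lm}
\begin{proof}
By Lemma~\ref{lm:pair}, a non-abelian ideal contains two roots with sum $\theta$. By \cite[Lemma~4.1]{P2}, it
then contains more than half of the $2\eta-4$ roots of level $1$ in $T_0$. This proves the assertions on
ideals.

Let $w=\sigma_{i_p}\cdots\sigma_{i_1}$ be reduced and $v_k=\sigma_{i_k}\cdots\sigma_{i_1}$. Let $v_q$ be the last
abelian element of this sequence, and set $i=i_{q+1}$. The sequence $(v_k\Lambda,\alpha_i)$, $0\le k\le q$,
begins with a value $\le1$, ends with a value $\ge2$, and grows by at most $1$ at each step. So it equals $2$
for some $k$. Then $v=\sigma_iv_k$ lies in $W^0$ and has an inversion of level $2$. By Lemma~\ref{lm:pair},
$\theta\in N(v)$. Hence $N(v)$ meets each pair with sum $\theta$, and contains at least $\eta-1$ roots of $T_0$.

The first occurrence of a letter $j\notin T_0$ in a reduced word produces an inversion involving $\alpha_j$.
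So $v$ involves at most $\ell(v)-\eta+1$ nodes outside $T_0$. The word for $w$ consists of the letters of $v$
and $\ell(w)-\ell(v)$ others. Therefore $\ell(w)\ge\eta-1$, and $w$ involves at most $\ell(w)-\eta+1$ nodes
outside $T_0$. As the support of $w\in W^0$ is connected, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:chain} for $\cR\ne\cP_{14}$}
Let $V(m\Lambda)$ be the simple $\g$-module with highest weight $m\Lambda$. We compute
$\chi_m=\sum_\mu\dim V(m\Lambda)_\mu\,t^{\hot(m\Lambda-\mu)}$ in two ways. All congruences are modulo
$t^{\eta+1}$.

{\bf 1.} By \cite[Prop.~10.10]{Kac},
\[
 \chi_m=\prod_{\gamma>0}\left(\frac{1-t^{\hot(\gamma)+m\lv(\gamma)}}{1-t^{\hot(\gamma)}}\right)^{\operatorname{mult}\gamma}.
\]
The roots of level $1$ contribute $\cK_{\cR\times\cC_m}=1+t+\cdots$. By Lemma~\ref{lm:pair}, every root
$\nu\ne\theta$ of level $\ge2$ has height $\ge\eta$, and those of height $\eta$ are supported on small
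subdiagrams. If there are $c_1-1$ of the latter, then
\begin{equation}\label{eq:chi1}
 \chi_m\equiv\cK_{\cR\times\cC_m}+t^{\eta-1}+c_1t^\eta .
\end{equation}

{\bf 2.} A \emph{Lakshmibai--Seshadri path} of shape $m\Lambda$ consists of elements $w_1>\dots>w_k$ of $W^0$
and rational numbers $0=b_0<\dots<b_k=m$, subject to the following condition. For $i<k$, the elements $w_i$
and $w_{i+1}$ are joined by a saturated chain in which every label becomes an integer when multiplied by
$b_i$. We regard a path as the step function equal to $w_i$ on $(b_{i-1},b_i]$. Its depth is
$\sum_i(b_i-b_{i-1})\dep(w_i)$. By Littelmann's character formula \cite{Li}, $\chi_m$ is the generating
function of these paths by depth.

If $w_1$ is abelian, then all $b_i$ are integers by Lemma~\ref{lm:ab}. Such paths correspond to the sequences
of ideals $I_1\supseteq\dots\supseteq I_m$ with $I_1$ abelian, and the depth is $\sum_j\#I_j$. Call the other
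paths, and the other sequences, non-abelian.

Consider a non-abelian path of shape $\Lambda$. By \eqref{eq:cover} and Lemma~\ref{lm:nonab}, its depth is
\[
 \dep(w_k)+\sum_{i<k}b_i\bigl(\dep(w_i)-\dep(w_{i+1})\bigr)\ge\ell(w_1)\ge\eta-1 .
\]
Moreover, $w_k\ne1$, since the cover $\sigma_0>1$ has label $1$. For $m\ge2$, a path of shape $m\Lambda$ is a
weakly decreasing concatenation of paths of shapes $\Lambda$ and $(m-1)\Lambda$. There is one path of the
latter shape of depth $0$, and one of depth $1$. They begin with $1$ and $\sigma_0$, so both can be appended to
any non-abelian path of shape $\Lambda$. Likewise, a non-abelian sequence of total size $\le\eta$ has either
$I_2=\varnothing$, or $\#I_1=\eta-1$ and $I_2=\{\alpha_0\}$.

Let $c_2$ be the number of non-abelian paths of shape $\Lambda$ and depth $\eta-1$, minus the number of
non-abelian ideals of cardinality $\eta-1$. Define $c_3$ in the same way with $\eta$ in place of $\eta-1$. We
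have shown that
\begin{equation}\label{eq:chi2}
 \chi_m\equiv\cM_{\cR\times\cC_m}+c_2t^{\eta-1}+\bigl(c_3+[\![m\ge2]\!]c_2\bigr)t^\eta .
\end{equation}

{\bf 3.} By \eqref{eq:chi1} and \eqref{eq:chi2},
\[
 \cE_{\cR\times\cC_m}\equiv(c_2-1)t^{\eta-1}+\bigl(c_3-c_1+[\![m\ge2]\!]c_2\bigr)t^\eta .
\]
If $T$ is of finite type, then Theorem~\ref{thm:known}(iii), applied with $m=1$, gives $c_2=1$ and $c_3=c_1$.
In general, all the objects counted by the $c_i$ are supported on small subdiagrams. Therefore
\[
 c_i(T)=c_i(T_0)+\sum_j\bigl(c_i(T_0\cup\{j\})-c_i(T_0)\bigr),
\]
where $j$ runs over the nodes adjacent to $T_0$. So $c_2=1$ and $c_3=c_1$ for every $T$. \qed

\subsection{Proof of Theorem~\ref{thm:chain} for $\cR=\cP_{14}$}
Here $s=4$, so $B_d$ and $\tilde B_d$ have order at least $15$ for $d\ge3$. Also $\cE_\cR=0$. By
Lemma~\ref{lm:B}, it suffices to treat $m=2$.

The poset consists of a $3$-chain at the bottom, a $3$-chain at the top, and two chains
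$x_1\prec\dots\prec x_4$, $y_1\prec\dots\prec y_4$ between them, with the additional relations
$x_1\prec y_2\prec x_3\prec y_4$. Write $ij$ for the ideal formed by the bottom chain, $i$ of the $x$'s, and
$j$ of the $y$'s. The incomparable pairs of ideals of total size at most $12$ are
\[
 \{10,01\},\ \{20,01\},\ \{20,11\},\ \{20,12\},\ \{20,13\},\ \{21,12\}.
\]
We have $\cM_\cR=(1+t^4)(1+t+\dots+t^{10})$ and, modulo $t^{13}$,
\[
 \cM_{\cR\times\cC_2}\equiv\tfrac12\bigl(\cM_\cR(t)^2+\cM_\cR(t^2)\bigr)-(t^8+t^9+t^{10}+t^{11}+2t^{12}).
\]
The coefficients of $t^0,\dots,t^{12}$ are $1,1,2,2,4,5,7,8,10,11,14,14,15$. Those of
\[
 \cK_{\cR\times\cC_2}=\frac{(1-t^8)(1-t^9)(1-t^{11})(1-t^{12})}{(1-t)(1-t^2)(1-t^4)(1-t^5)}
\]
are the same, except that the last one is $16$. \qed

\section{Ideals in the product of two weight posets}\label{sec:prod}

\noindent
In this section, $\cR$ and $\cR'$ are weight posets, neither of which is a chain. We use the notation of
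Section~\ref{subs:exp}, with primes for $\cR'$. Set $\kappa=2s+2s'-2$ and
\[
 \nu(d,d')=ds+\tbinom d2+d's'+\tbinom{d'}2-dd'=d(s-\tfrac12)+d'(s'-\tfrac12)+\tfrac12(d-d')^2 .
\]
Note that $\nu(2,2)=\kappa$, and that
\begin{equation}\label{eq:big}
 ss'+s+s'-1=\kappa+(s-1)(s'-1)>\kappa .
\end{equation}

\begin{lm}\label{lm:M}
$\displaystyle (t)_\infty\,\cM_{\cR\times\cR'}\equiv\sum_{d,d'}t^{-dd'}B_dB'_{d'}\pmod{t^{\kappa+1}}$.
\end{lm}
\begin{proof}
For an ideal $I\subset\cR\times\cR'$ and $y\in\cR'$, set $I_y=\{x\mid(x,y)\in I\}$. Suppose that $I_y$ and $I_z$
are incomparable. Then each has at least $s$ elements, and $y,z$ are incomparable. The fibres over the $s'-1$
lowest elements of $\cR'$ contain $I_y\cup I_z$. Hence $\#I\ge2s+(s'-1)(s+1)>\kappa$ by \eqref{eq:big}.

So we need only count the ideals whose fibres form a chain. Such an ideal is uniquely written as
$\bigcup_jI_j\times I'_j$, where $I_1\subsetneq\dots\subsetneq I_k$ and $I'_1\supsetneq\dots\supsetneq I'_k$ are
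nonempty ideals. Its cardinality is the size of the Young diagram whose distinct row lengths are the $\#I_j$
and whose distinct column lengths are the $\#I'_j$. Thus
\[
 \cM_{\cR\times\cR'}\equiv\sum_{A,A'}\beta(A)\beta'(A')F(A,A'),
\]
where $F(A,A')$ is the generating function of diagrams $\lambda$ having a row of each length in $A$ and a
column of each length in $A'$. Let $d=\#A$ and $d'=\#A'$. It suffices to prove that
\begin{equation}\label{eq:F}
 F(A,A')\equiv t^{|A|+|A'|-dd'}/(t)_\infty\pmod{t^{\kappa+1}}
\end{equation}
whenever $A\subset[s,\infty)$ and $A'\subset[s',\infty)$. This is clear if $dd'=0$. By symmetry, two cases
remain.

{\sf(a)} \ $A'=\{j\}$ and $d\ge1$. Given a diagram $\mu$, insert a row of length $i-1$ for each $i\in A$, and
then add a column of length $j$. This map $\mu\mapsto\lambda$ is injective and increases the size by $|A|+j-d$.
If each length $i-1$ occurs among the first $j$ rows after the insertion, then $\lambda$ is counted by $F$.
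Otherwise $|\lambda|\ge j(s+1)+s-1>\kappa$. Conversely, let $\lambda$ be counted by $F$. If each $i\in A$ occurs
among its first $j$ rows, then $\lambda$ is in the image. Otherwise $|\lambda|\ge j(s+1)+s>\kappa$.

{\sf(b)} \ $d,d'\ge2$. Then $|\lambda|\ge|A|+|A'|-dd'\ge\nu(d,d')\ge\kappa$. So both sides of \eqref{eq:F} are
congruent to $0$ unless $A=\{s,s+1\}$ and $A'=\{s',s'+1\}$. In that case, a diagram of size $\kappa$ is the
union of the two rows and two columns. There is exactly one, namely $(s+1,s,2^{s'-2},1)$.
\end{proof}

\begin{lm}\label{lm:K}
$\displaystyle (t)_\infty\,\cK_{\cR\times\cR'}\equiv\sum_{d,d'}t^{-dd'}\tilde B_d\tilde B'_{d'}
+\binom{a+1}2\binom{a'+1}2t^\kappa\pmod{t^{\kappa+1}}$.
\end{lm}
\begin{proof}
By the $q$-binomial theorem,
\[
 \sum_{d,d'}(-1)^{d+d'}t^{\binom d2+\binom{d'}2-dd'}\qb id\qb j{d'}
 =\sum_{d\le i}(-1)^dt^{\binom d2}\qb id\prod_{k=0}^{j-1}(1-t^{k-d}).
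\]
The product vanishes for $d<j$. Hence the sum is $0$ for $i<j$, and by symmetry for $i>j$. For $i=j$ it equals
$t^{-i}(t)_i$. Therefore
\[
 \sum_{d,d'}t^{-dd'}\tilde B_d\tilde B'_{d'}=\Exp(X+X')\sum_it^{-i}(t)_i\,\mathsf e_i[X]\,\mathsf e_i[X'].
\]
On the other hand, \eqref{eq:K} gives
$(t)_\infty\cK_{\cR\times\cR'}=\Exp(X+X')\sum_i\mathsf h_i[XX'/u]$. In both sums, the $i$-th term has order at
least $i(s+s'-1)=i\kappa/2$. The terms with $i=0,1$ coincide. For $i=2$, the coefficients of $t^\kappa$ differ by
$\binom{aa'+1}2-\binom a2\binom{a'}2=\binom{a+1}2\binom{a'+1}2$.
\end{proof}

\begin{prop}\label{prop:prod}
Let $h\le\kappa$. Suppose that $\cE_{\cR\times\cC_m}\equiv c_mt^h$ and $\cE_{\cR'\times\cC_m}\equiv c'_mt^h$
modulo $t^{h+1}$ for all $m\ge1$. Then the sequences $c_m,c'_m$ stabilise at some values $c_\infty,c'_\infty$, and
$\cE_{\cR\times\cR'}\equiv c\,t^h\pmod{t^{h+1}}$, where
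\[
 c=[\![h=\kappa]\!]\tbinom{a+1}2\tbinom{a'+1}2+c_\infty+c'_\infty
   +[\![s'=2]\!]\,a'(c_2-c_1)+[\![s=2]\!]\,a(c'_2-c'_1).
\]
\end{prop}
\begin{proof}
Set $E_d=\tilde B_d-B_d$. By Lemma~\ref{lm:B}, $E_0=0$ and $E_d\equiv(c_d-c_{d-1})t^h$ for $d\ge1$, where
$c_0=0$. As $E_d$ has order at least $ds$, the sequence $c_m$ stabilises. In view of Lemmas~\ref{lm:M}
and~\ref{lm:K}, we have to evaluate
\[
 \sum_{d,d'}t^{-dd'}\bigl(E_d\tilde B'_{d'}+B_dE'_{d'}\bigr)\pmod{t^{h+1}}.
\]
The terms $t^{-dd'}E_d\tilde B'_{d'}$ with $d'=0$ contribute $c_\infty t^h$. For $d'\ge1$, the order of such a term
is at least $\nu(d,d')$, and also at least $h+d'(s'-d)+\binom{d'}2$. So it can contribute only if
$\nu(d,d')\le\kappa$ and $d\ge s'+(d'-1)/2$.

These conditions exclude $d\ge3$. Indeed, in that case $\nu(d,d')>\kappa$ for $d'\ge2$, while
\[
 \nu(d,1)-\kappa=(d-2)s+\tbinom d2-d-s'+2\ge2(d-2)-d+2>0 .
\]
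There remains only $d=s'=2$, $d'=1$, which contributes $a'(c_2-c_1)t^h$. The terms $t^{-dd'}B_dE'_{d'}$ are
treated symmetrically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Recall that $\cE=0$ for the posets of index at most $3$.

{\sf(i)} If one of the factors is a chain, this is Theorem~\ref{thm:chain}. Otherwise, apply
Proposition~\ref{prop:prod} to $\cR=\cP_1$ and $\cR'=\cP_2$. Here $s,s'\ge3$ and $a=a'=1$. By
Theorem~\ref{thm:chain}, $c_\infty=[\![h=\eta_1]\!]$ and $c'_\infty=[\![h=\eta_2]\!]$.

{\sf(ii)} We argue by induction on $\rho(\cP)$. Let $s_1$ be the least of the $s_i$. Then $\cP_1$ is not a chain.
Take $\cR=\cP_1$ and $\cR'=\cP_2\times\cP_3$, so that $s\ge3$, $s'=2$, $a=a'=1$, and $h=\kappa=2s_1+2$.
Table~\ref{tab} shows that $\eta>2s+2$ for every basic poset other than a chain. Hence all $c_m$ vanish, and
$c'_1=0$ by (i). For $m\ge2$, the poset $\cR'\times\cC_m$ has three factors and a smaller index than $\cP$. So
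$c'_m=\#\{i>1\mid s_i=s_1\}$, and $c=1+c'_\infty$ is as required.

{\sf(iii)} We argue by induction on $f$. Take $\cR=\cP_1\times\cP_2$ and $\cR'=\cP_3\times\dots\times\cP_f$. Then
$s=s'=2$, $h=\kappa=6$, $a=1$, and $a'=f-3$. By (i) and (ii), $\cE$ has order at least $8$ for any poset with two
or three factors. Hence $c_m=0$, $c'_1=\binom{f-2}4$, and $c'_m=\binom{f-1}4$ for $m\ge2$. Thus
$c=\binom{f-2}2+\binom{f-1}4+\binom{f-2}3=\binom f4$.
\end{proof}

\section{The basic posets of index at least four}\label{sec:simple}

\noindent
To finish the proof of Theorem~\ref{thm:A}, we have to show that $\cL(k,l)$, $k,l\ge4$, and $\cS(n)$, $n\ge7$,
are not pleasant. We shall see that, with three exceptions, $\cK$ is not even a polynomial.

Let $c_i$ be the number of elements of rank $i+1$, $0\le i\le N$, and let $c_i=0$ for other $i$. This sequence
is symmetric and unimodal \cite[Lemma~2.6]{P2}. Put $\delta_i=c_i-c_{i-1}$. Then $\delta_{N+1-i}=-\delta_i$ and
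$\cK=\prod_{i\ge0}(1-t^{i+1})^{-\delta_i}$. A polynomial has no pole at a primitive $r$-th root of unity, so if $\cK$
is a polynomial, then
\begin{equation}\label{eq:pole}
 \delta_{r-1}+\delta_{2r-1}+\delta_{3r-1}+\dots\le0 .
\end{equation}
For $y\ge0$ with $y\equiv N\pmod2$, set $\mu(y)=\delta_{(N-y)/2}$. This is the multiplicity in $V$ of the simple
$(y+1)$-dimensional module over a principal $\mathfrak{sl}_2$. If $y\le N/3$ and $r-1=(N-y)/2$, then only the first
two terms of \eqref{eq:pole} can be nonzero. We obtain
\begin{equation}\label{eq:crit}
 \mu(y)\le\delta_y=\mu(N-2y)\qquad\text{for }\ y\le N/3 .
\end{equation}

\begin{thm}
If $k,l\ge4$, then $\cL(k,l)$ is not pleasant.
\end{thm}
\begin{proof}
Here $N=kl$, $\sum_ic_it^i=\qb{k+l}k$, and $(\delta_0,\dots,\delta_4)=(1,0,1,1,2)$. By the Cayley--Sylvester
theorem, $\mu(y)$ is the dimension of the space of covariants of degree $k$ and order $y$ of a binary form of
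degree $l$. Such a form has a nonzero invariant of degree $4$, and one of degree $2$ if $l$ is even. Multiplication
by an invariant is injective. So $\mu(y)$ does not decrease under $k\mapsto k+4$, nor under $k\mapsto k+2$ if $l$ is
even. It is also symmetric in $k$ and $l$.

Up to symmetry, every pair other than $(4,4)$ and $(4,5)$ is obtained by these moves from one of the following
pairs. For each of them, the Gaussian coefficient shows that \eqref{eq:crit} fails.
\[
\begin{array}{c|ccccccc}
(k,l)&(4,6)&(7,4)&(5,6)&(5,8)&(5,5)&(5,7)&(7,7)\\ \hline
y&0&4&2&0&1&1&1\\
\mu(y)&2&3&2&2&1&1&3
\end{array}
\]
The ideals of $\cL(4,4)$ and $\cL(4,5)$ are the totally symmetric solid partitions in boxes of side $5$ and $6$.
There are $9304$ and $683464$ of them \cite{Ha}, whereas $\cK(1)$ equals $9216$ and $661504$.
\end{proof}

\begin{thm}
If $n\ge7$, then $\cS(n)$ is not pleasant.
\end{thm}
\begin{proof}
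Here $N=N_n=n(n+1)/2$, $\sum_ic_it^i=\prod_{j=1}^n(1+t^j)$, and $\delta_1=\delta_2=\delta_4=0$. Let
$p_n(y)=c_{(N-y)/2}$ be the number of solutions of $\pm1\pm2\pm\dots\pm n=y$, and set $w_n=\max_yp_n(y)$.

{\bf 1.} \ $n\le21$. For $n=8$ we have $\cK(1)=15507750$. The ideals of $\cS(8)$, apart from the two trivial ones,
correspond to the complete simple games with $8$ voters, and there are $16175188$ of these \cite{KT}. For $n=9$ we
have $(\delta_{14},\delta_{29},\delta_{44})=(2,-1,0)$, contrary to \eqref{eq:pole}. For the remaining $n$, expanding
the product gives the following violations of \eqref{eq:crit}.
\[
\begin{array}{c|ccccccccccccc}
n&7&10&11&12&13&14&15&16&17&18&19&20&21\\ \hline
y&4&1&4&2&1&1&2&2&1&1&2&2&1\\
\mu(y)&1&1&1&1&2&1&3&4&4&6&18&29&29
\end{array}
\]
The same expansions give $w_{18}=4441$, $w_{19}=8220$, and $w_{21}=28460$.

{\bf 2.} \ $22\le n\le35$. For any $k\ge3$, write $p=p_{k-2}$ and let $\varepsilon\in\{0,1\}$ be the parity of
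$N_k$. Then
\begin{align*}
 p_k(y)&=p(y+2k-1)+p(y-2k+1)+p(y-1)+p(y+1),\\
 w_k=p_k(\varepsilon)&=p(1-\varepsilon)+p(1+\varepsilon)+p(2k-1-\varepsilon)+p(2k-1+\varepsilon),
\end{align*}
and $p(1-\varepsilon)=w_{k-2}$. Comparing the last three terms of the two lines by unimodality, we get
\begin{equation}\label{eq:drop}
 w_k-p_k(y)\ge w_{k-2}-p_{k-2}(y+2k-1)\qquad\text{for }\ y\ge2k,\ \ y\equiv N_k\!\!\pmod2 .
\end{equation}
Let $q(x)$ be the number of partitions of $\lfloor x\rfloor$ into distinct parts. This is a nondecreasing function
that vanishes for $x<0$. Assume \eqref{eq:crit}, and choose $y_0\in\{2n,2n+1\}$ of the parity of $N_n$. Then
\[
 w_n-p_n(y_0)=\sum_{y<y_0}\mu(y)\le\delta_0+\dots+\delta_{2n-1}\le q(2n-1).
\]
Iterating \eqref{eq:drop}, we obtain for all $k\le n$ of the same parity as $n$
\[
 w_k\le q(2n-1)+p_k(y_0+N_n-N_k)\le q(2n-1)+q(N_k-\tfrac12N_n-n).
\]
Take $k=n-4$ for $n\le26$, and $k\in\{21,22\}$ for $n\ge27$. The last argument of $q$ is then less than $2n$, and it
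is negative for $n\ge29$. So $w_k\le2q(2n-1)$ for $n\le28$, and $w_k\le q(69)$ for $n\ge29$. Since $w_k$ is
nondecreasing in $k$, this contradicts
\[
 w_{18}>2q(43)=3220,\quad w_{19}>2q(49)=6528,\quad w_{21}>q(69)=27130>2q(55)=12756 .
\]

{\bf 3.} \ $n\ge36$. We have $3\sum_yy^2p_n(y)=N(2n+1)\sum_yp_n(y)$. A simple $j$-dimensional
$\mathfrak{sl}_2$-module contributes $j$ to $\sum_yp_n(y)$ and $j^3-j$ to the left-hand side. Hence
\[
 \sum_y\mu(y)\,g(y+1)=0,\qquad\text{where }\ g(j)=j(j^2-z^2),\quad z=\sqrt{N(2n+1)+1}.
\]
For $n\ge36$ we have $N>18n+3$, which means that $3z<N+3$. Suppose that $j=y+1<z$. Then $y\le N/3$, and
$j'=N-2y+1$ satisfies $j'>2z-j>z$. As $g$ is convex on $[0,\infty)$ and increasing on $[z,\infty)$, we get
$g(j)+g(j')>2g(z)=0$. If \eqref{eq:crit} holds, then each negative term $\mu(y)g(j)$ of the sum is outweighed by the
term $\mu(N-2y)g(j')$, and these terms are distinct for distinct $y$. Since $\mu(N)=1$ and $g(N+1)>0$, the sum is
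positive. This is a contradiction.
\end{proof}

Together with Corollary~\ref{cl:if} and Theorem~\ref{thm:B}, this completes the proof of Theorem~\ref{thm:A}.

\section{Periodic gradings and a conjecture}\label{sec:per}

\noindent
Let $\g$ again be a finite-dimensional simple Lie algebra. Consider the $\BZ_m$-grading of $\g$ defined by an inner
automorphism of order $m\ge2$. The poset $\Delta_1$ of weights of $\g_1$ is a disjoint union of weight posets. We
normalise the rank function on each component as before.

\begin{cl}\label{cl:per}
If $m\ge3$, then $\Delta_1$ is pleasant. If $m=2$, then $\Delta_1$ is pleasant except precisely in the following
cases, where $2\le k\le n-2$:
\[
\begin{array}{c|ccccc|cc}
\g&\GR Dn&\GR F4&\GR E6&\GR E7&\GR E8&\GR E7&\GR E8\\ \hline
\g_0&\GR Dk{\times}\GR D{n-k}&\GR C3{\times}\GR A1&\GR A5{\times}\GR A1&\GR D6{\times}\GR A1&
\GR E7{\times}\GR A1&\GR A7&\GR D8
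\end{array}
\]
In the first five cases, $\cE_{\Delta_1}=t^h+\cdots$, where $h$ is the Coxeter number of $\g$.
\end{cl}
\begin{proof}
The grading is described by nonnegative integer labels on the extended Dynkin diagram, and the simple summands of
$\g_1$ correspond to the nodes with label $1$ \cite[\S\,8.6]{Kac}. If at least two labels are nonzero, then each
summand comes from a $\BZ$-grading of a proper subdiagram, and Theorem~\ref{thm:known}(iii) applies. Otherwise, a
single node is labelled, and $m$ is its coefficient in the highest root. For $m\ge3$, the resulting posets are as
follows.
\begin{itemize}
\item $\GR G2$: \ $\cC_3$.
\item $\GR F4$: \ $\cC_3\times\cL(2,2)$, \ $\cC_2\times\cC_4$.
\item $\GR E6$: \ $\cC_3\times\cC_3\times\cC_3$.
\item $\GR E7$: \ $\cC_3\times\cL(2,4)$, \ $\cC_2\times\cC_4\times\cC_4$.
\item $\GR E8$: \ $\cC_3\times\cP_{27}$, \ $\cC_4\times\cS(4)$, \ $\cC_5\times\cL(2,3)$, \
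$\cC_2\times\cC_3\times\cC_6$, \ $\cC_2\times\cL(2,6)$, \ $\cL(3,6)$.
\end{itemize}
All of them have index at most $3$. For $m=2$, put $\cD_2=\cC_2\times\cC_2$ and $\cD_3=\cL(2,2)$. The involutions
outside the table give $\cD_k\times\cC_{2l+1}$, products of two chains, and $\cS(4)$, again of index at most $3$.
The seven cases in the table give
\[
 \cD_k\times\cD_{n-k},\quad\cP_{14}\times\cC_2,\quad\cL(3,3)\times\cC_2,\quad\cS(5)\times\cC_2,\quad
 \cP_{56}\times\cC_2,\quad\cL(4,4),\quad\cS(7),
\]
all of index $4$. For the first five, Theorem~\ref{thm:B} gives $c=1$ and $h=2n-2,\,12,\,12,\,18,\,30$.
\end{proof}

Thus the degree six, in which MacMahon's guess for solid partitions first fails, is the Coxeter number of $\GR D4$.
Theorem~\ref{thm:A} also yields a strong converse to Proctor's theorem within the class of weight posets.

\begin{cl}
If $\cP$ is a weight poset and $\cP\times\cC_m$ is pleasant for a single value $m\ge2$, then $\cP$ is a minuscule
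poset.
\end{cl}

We have not found the first wrong coefficient for the two series of Section~\ref{sec:simple}. The last two columns
in Corollary~\ref{cl:per} suggest the answer.

\begin{conj}\label{conj}
We have $\cE_{\cL(k,l)}=t^{18}+\cdots$ for $k,l\ge4$, and $\cE_{\cS(n)}=t^{30}+\cdots$ for $n\ge7$.
\end{conj}

\noindent
{\itshape\bfseries Concluding remarks.}
The ratio $\cK/\cM$ is multiplicative over disjoint unions, and the coefficient $c$ in Theorem~\ref{thm:B} is always
positive. Hence a disjoint union of weight posets, none of which belongs to the two series above, is pleasant if and
only if each component has index at most $3$. Conjecture~\ref{conj} would remove the restriction, and so extend
Theorem~\ref{thm:A} to all reducible \textsf{wmf} modules.

Our proof of the `if' part of Theorem~\ref{thm:A} is not uniform. A case-free argument would give a common proof of
MacMahon's formula for plane partitions and of the theorem of \cite{KKZ}.

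\end{document}
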